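\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\X}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\fat}{\operatorname{fat}}
\newcommand{\vc}{\operatorname{vc}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\Log}{\operatorname{Log}}

\title{Optimal Bounds on the Fat-Shattering Dimension\\
of $k$-fold Maxima, Medians and Order Statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the pointwise maximum, minimum, median, or any other weighted order
statistic of $k$ real-valued function classes, each of $\gamma$-fat-shattering
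dimension at most $d$, has $\gamma$-fat-shattering dimension $O(dk\log k)$.
The classes may be unbounded, the scale does not change, and the bound is
attained for every $d$ and every unweighted order statistic. This answers a
question of Attias and Kontorovich for these rules. For the maximum of a single
function over $k$ perturbations of its input, we obtain the optimal bound
$O(d\log k)$. For an arbitrary composition of maxima and minima, we improve the
best available bound to $O(dk\log^2k/\log\log k)$; whether $O(dk\log k)$ holds
there remains open. We also show that commuting with shifts, the hypothesis under
which the question was posed, does not by itself imply any bound.
\end{abstract}

\section{Introduction}

The {\em fat-shattering dimension} of \citet{KS94} is the real-valued counterpart
of the VC dimension: a bounded class satisfies uniform convergence exactly when
this dimension is finite at every scale \citep{ABCH97}.

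This paper concerns its growth under aggregation. Given classes
$F_1,\ldots,F_k\subseteq\R^\X$ and a rule $G:\R^k\to\R$, let $G(F_1,\ldots,F_k)$
be the class of functions $x\mapsto G(f_1(x),\ldots,f_k(x))$ with $f_i\in F_i$.
For Boolean classes of VC dimension $d$, the worst-case VC dimension of an
aggregate is $\Theta(dk\log k)$ \citep{BEHW89,EA07,CMK19}. For real-valued classes
with $\fat_\gamma(F_i)\le d$, \citet{AK24} gave the bound $O(dk\log^2(dk))$ for
rules that commute with shifts. They asked whether it can be lowered to
$O(dk\log k)$, and expected a positive answer at least for the
maximum.\footnote{Throughout, we refer to the statements of their arXiv version.}

We prove the following, where $D=\sum_{i=1}^k\fat_\gamma(F_i)$.
\begin{itemize}
\item If $G$ is a weighted order statistic, such as the maximum, the minimum or a
weighted median, then
\[
\fat_\gamma(G(F_1,\ldots,F_k))\le 48D\log(48k),\qquad\gamma>0
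\]
(Theorem~\ref{thm:order}). This is optimal up to the constant
(Theorem~\ref{thm:lower}).
\item Replacing each function in a class $F$ by its maximum over at most $k$
perturbations of the input multiplies $\fat_\gamma(F)$ by $O(\log k)$, which is
again optimal (Theorem~\ref{thm:robust}).
\item If $G$ is any composition of maxima and minima, then
\[
\fat_\gamma(G(F_1,\ldots,F_k))= O\left(\frac{D\log^2k}{\log\log k}\right)
\]
(Theorem~\ref{thm:lattice}). We do not know whether this is optimal.
\item Two natural extensions fail. A rule that merely commutes with shifts can
turn two classes of dimension one into a class of infinite dimension
(Proposition~\ref{prop:mean}). Also, a class of dimension one on $N$ points can
contain $\exp(c\log^{3/2}N)$ separated functions, and consequently
Theorem~\ref{thm:robust} does not extend to all compositions of maxima and minima
(Theorem~\ref{thm:barrier}).
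\end{itemize}

\paragraph{Applications.}
In adversarially robust regression, an adversary replaces the test point by one
of $k$ corruptions, and the relevant loss class is a maximum over these
corruptions \citep{AKM22}. Theorem~\ref{thm:robust}, applied to the ordinary loss
class, shows that robustness costs only a factor $O(\log k)$ in the dimension, at
every scale. For binary classes, a bound of $O(d\log(dk))$ appears in
\citet{BHKYC22}. Weighted medians are the output of boosting algorithms for
regression \citep{Kegl03}, and Theorem~\ref{thm:order} covers them for each fixed
choice of weights.

\paragraph{Related work.}
A bound of $O(D\log k)$ for the maximum was claimed by \citet{AKM19}, with a proof
that was later found to be flawed; see \citet[Section~5]{AK24}.
Theorem~\ref{thm:order} shows that the claim is true up to the constant.
Besides their bound $O(D\log^2D)$, \citet[Theorem~2]{AK24} used the entropy
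estimate of \citet{RV06} to get a factor $\log^{1+\eps}(Rk/\gamma)$ for
$1$-Lipschitz rules. That result needs the classes to be bounded by $R$, and
measures their dimensions at the finer scale $c\eps\gamma$. \citet{AMMSW26}
reduced the loss of scale to an arbitrarily small amount, with a squared
logarithm in the covering bound.

The best bound at the same scale that we are aware of follows from
\citet{AHMW26}. They show that a partial concept class of VC dimension $d$ can be
approximated, up to an $\eps$-fraction of errors, by $\exp(O(d\log^2(1/\eps)))$
total concepts. Taking $\eps=1/(4k)$ and counting gives $O(D\log^2k)$ for every
composition of maxima and minima. Building on \citet{AHHM21} and
\citet{Pab26}, they also show that their estimate is tight. Disambiguating each
class separately therefore cannot remove the second logarithm.

Our proofs use no disambiguation. We count shattered sets, as in \citet{Pajor85},
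\citet{ABCH97}, \citet{RV06} and \citet{AHHM21}. We then pass to an extremal
subfamily in order to obtain a spread distribution, a device familiar from work
on sunflowers \citep{ALWZ21}. The new step is to take the {\em product} of the
numbers of sets shattered by the $k$ classes as the potential. This reduces the
problem to a question about the rule $G$ at a single point.

\section{Preliminaries}

\paragraph{Aggregation rules.}
A {\em lattice polynomial} is a rule of the form
\begin{equation}\label{eq:lattice}
G(u)=\max_{I\in\mathcal C}\,\min_{i\in I}u_i,\qquad u\in\R^k,
\end{equation}
where $\mathcal C$ is a nonempty family of nonempty subsets of $[k]$. By
distributivity, these are exactly the compositions of maxima and minima of the
coordinates. They commute with shifts: $G(u_1-r,\ldots,u_k-r)=G(u)-r$.

Let $w_1,\ldots,w_k\ge0$ sum to one, write $w(I)=\sum_{i\in I}w_i$, and let
$0<\theta\le1$. The {\em weighted order statistic} $G_{w,\theta}$ is the lattice
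polynomial with $\mathcal C=\set{I:w(I)\ge\theta}$. For uniform weights and
$\theta=j/k$, it returns the $j$th largest coordinate, and we denote it by
$G_{(j)}$. For $\theta=1/2$, it is a weighted median. When $k$ is even, a median
always means one of the two middle values, not their average.

\paragraph{Certificates.}
For $G$ as in \eqref{eq:lattice}, call $S\subseteq[k]$ a {\em $1$-certificate} if
it contains some member of $\mathcal C$, and a {\em $0$-certificate} if it meets
every member of $\mathcal C$. Then
\begin{equation}\label{eq:cert}
\begin{aligned}
G(u)\ge t&\iff\set{i:u_i\ge t}\text{ is a $1$-certificate},\\
G(u)\le t&\iff\set{i:u_i\le t}\text{ is a $0$-certificate}.
\end{aligned}
\end{equation}
Every $1$-certificate meets every $0$-certificate. For $G_{w,\theta}$, the
$1$-certificates are the sets with $w(S)\ge\theta$, and the $0$-certificates are
those with $w(S)>1-\theta$.

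\paragraph{Fat-shattering dimension.}
A class $F\subseteq\R^\X$ {\em $\gamma$-shatters} a finite set $T\subseteq\X$ if
there is an $r\in\R^T$ with the following property: for each $y\in\set{0,1}^T$,
some $f\in F$ satisfies $f(x)\ge r(x)+\gamma$ when $y_x=1$, and
$f(x)\le r(x)-\gamma$ when $y_x=0$. The supremum of the sizes of such sets is
$\fat_\gamma(F)$.\footnote{\citet{AK24} take suprema over $r$ and $f$, which
amounts to shattering in our sense at every scale below $\gamma$. On a finite
domain, their notion at $\gamma$ equals ours at every scale slightly below
$\gamma$. By restricting to a finite domain, one sees that our upper bounds hold
under either definition.}

\paragraph{Partial concept classes.}
A {\em partial class} on a finite set $V$ is a set
$H\subseteq\set{0,1,\star}^V$. It shatters $T\subseteq V$ if each vector in
$\set{0,1}^T$ is the restriction of some $h\in H$. We write $\vc(H)$ for the
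largest size of a shattered set, and $\sh(H)$ for the number of shattered sets.
The empty set is shattered exactly when $H\ne\emptyset$. Real values are
discretized by
\[
[t]_\gamma=\begin{cases}1,&t\ge\gamma,\\0,&t\le-\gamma,\\\star,&\text{otherwise.}\end{cases}
\]

\paragraph{Notation.}
We put $[n]=\set{1,\ldots,n}$ and $\Log x=\log\max\set{e,x}$. Logarithms are natural
unless a base is shown, and $C,c$ denote positive universal constants. All classes
are nonempty. We use the estimate $\sum_{j\le d}\binom nj\le(en/d)^d$, valid for
$1\le d\le n$. Terms of the form $d\log(\cdot/d)$ are read as $0$ when $d=0$.

\section{Main Results}

In this section, $F_1,\ldots,F_k\subseteq\R^\X$ are arbitrary classes, $\gamma>0$,
and
\[
d_i=\fat_\gamma(F_i)<\infty,\qquad D=\sum_{i=1}^kd_i.
\]

\begin{theorem}[Weighted order statistics]\label{thm:order}
For every weighted order statistic $G$,
\[
\fat_\gamma(G(F_1,\ldots,F_k))
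\;\le\;48\sum_{i=1}^kd_i\log\frac{48D}{d_i}
\;\le\;48D\log(48k).
\]
\end{theorem}

\paragraph{Remark.}
The proof examines one point at a time, so $w$ and $\theta$ may depend on
$x\in\X$. Since the scale is preserved, the theorem can also be iterated. For
example, a maximum of $k$ minima of $\ell$ classes each has dimension at most
$C\Log k\Log\ell$ times the sum of the $k\ell$ component dimensions.

\medskip
The next result shows that Theorem~\ref{thm:order} is tight. For the maximum and
$d\ge5$, this is known \citep{EA07,CMK19,AK24}; see also \citet{Eis09} for smaller
$d$. We give a short construction that covers all parameters at once.

\begin{theorem}[Lower bound for every order statistic]\label{thm:lower}
For all $d\ge1$, $k\ge2$, $j\in[k]$ and $\gamma>0$, there are classes with
$\fat_\gamma(F_i)\le d$ for each $i\in[k]$ and
\[
\fat_\gamma(G_{(j)}(F_1,\ldots,F_k))\ge\frac{dk\log_2k}{24}.
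\]
\end{theorem}

In robust learning, the $k$ aggregated values come from one and the same function.
In that case the factor $k$ disappears.

\begin{theorem}[Maximum over perturbations]\label{thm:robust}
Let $F\subseteq\R^Z$. For each $x\in\X$, let $U(x)\subseteq Z$ satisfy
$1\le|U(x)|\le k$, and put
$F_U=\set{x\mapsto\max_{z\in U(x)}f(z):f\in F}$. Then
\[
\fat_\gamma(F_U)\le C\fat_\gamma(F)\Log k,\qquad\gamma>0.
\]
This is optimal up to the value of $C$.
\end{theorem}

For the remaining lattice polynomials, we improve on $O(D\log^2k)$ but do not reach
$O(D\log k)$.

\begin{theorem}[General lattice polynomials]\label{thm:lattice}
For every lattice polynomial $G:\R^k\to\R$,
\[
\fat_\gamma(G(F_1,\ldots,F_k))\le\frac{CD\Log^2k}{\Log\Log k}.
\]
\end{theorem}

We finish with the two negative results. The first shows that the question of
\citet{AK24}, taken for all rules that commute with shifts, has a negative answer.

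\begin{proposition}[Commuting with shifts is not enough]\label{prop:mean}
Let $G(u_1,u_2)=(u_1+u_2)/2$. For every $\gamma>0$, there are classes
$F_1,F_2\subseteq\R^\N$ with $\fat_\gamma(F_1),\fat_\gamma(F_2)\le1$ and
$\fat_\gamma(G(F_1,F_2))=\infty$.
\end{proposition}

\begin{theorem}[Large packings in dimension one]\label{thm:barrier}
\leavevmode
\begin{enumerate}
\item[(a)] For every sufficiently large integer $r$, there are a set $Z$ with
$|Z|\le2^{(2r+1)^2}$ and a class $F\subseteq\set{-1,0,1}^Z$ with $\fat_1(F)\le1$ and
$|F|\ge2^{r^3}$, such that $\|f-g\|_\infty=2$ for all distinct $f,g\in F$.
\item[(b)] For infinitely many $k$, there are a lattice polynomial $G:\R^k\to\R$, a
class $F'\subseteq\R^{Z'}$ with $\fat_1(F')\le1$, and maps
$\pi_1,\ldots,\pi_k:\X\to Z'$ such that
\[
\fat_1\big(\set{x\mapsto G(f(\pi_1(x)),\ldots,f(\pi_k(x))):f\in F'}\big)
\ge c\log^{3/2}k.
\]
\end{enumerate}
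\end{theorem}

\section{Proofs}

We begin with a reduction that is shared by Theorems~\ref{thm:order} and
\ref{thm:lattice}.

\subsection{Proof of Theorem~\ref{thm:order}}

\paragraph{Spread certificates.}
Let $K\ge1$. A {\em $K$-spread certificate} for a lattice polynomial $G$ is a random
pair $(Y,S)$, with $Y\in\set{0,1}$ and $S\subseteq[k]$, that has three properties:
\begin{enumerate}
\item[(S1)] $S$ is always a $Y$-certificate for $G$;
\item[(S2)] $\P(Y=0)\ge1/10$ and $\P(Y=1)\ge1/10$;
\item[(S3)] there are $a_1,\ldots,a_k\in[0,1]$ such that, for all $I\subseteq[k]$,
\[
\P(Y=1,\,I\subseteq S)\le\prod_{i\in I}a_i^K,
\qquad
\P(Y=0,\,I\subseteq S)\le\prod_{i\in I}(1-a_i)^K.
\]
\end{enumerate}

\begin{lemma}\label{lem:reduction}
If a lattice polynomial $G$ has no $K$-spread certificate, then
\[
\fat_\gamma(G(F_1,\ldots,F_k))
\le6K\sum_{i=1}^kd_i\log\frac{6KD}{d_i}\le6KD\log(6Kk).
\]
\end{lemma}

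\begin{proof}
The second inequality holds because the entropy
$\eta=\sum_i(d_i/D)\log(D/d_i)$ is at most $\log k$. For the first, suppose that the
aggregate $\gamma$-shatters a set of $n$ points, which we identify with $[n]$, with
shift $r$. We may assume that $n\ge D$.

For each $y\in\set{0,1}^n$, fix functions $f_i^y\in F_i$ whose aggregate realizes $y$.
Define
\[
h_i^y(x)=[f_i^y(x)-r(x)]_\gamma,\qquad S_x(y)=\set{i:h_i^y(x)=y_x}.
\]
By \eqref{eq:cert}, $S_x(y)$ is a $y_x$-certificate. For $A\subseteq\set{0,1}^n$, put
$s_i(A)=\sh(\set{h_i^y:y\in A})$. Each $s_i$ is monotone under inclusion. A set counted
by $s_i(A)$ is $\gamma$-shattered by $F_i$, so for $A\neq\emptyset$,
\[
0\le\log s_i(A)\le d_i\log(en/d_i).
\]

Choose a nonempty $A\subseteq\set{0,1}^n$ that maximizes $|A|/\prod_is_i(A)^K$.
Comparing $A$ with the whole cube gives
\begin{equation}\label{eq:large}
\log|A|\ge n\log2-K\sum_{i=1}^kd_i\log\frac{en}{d_i}.
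\end{equation}
Comparing $A$ with its subsets gives
\begin{equation}\label{eq:extremal}
\frac{|B|}{|A|}\le\prod_{i=1}^k\left(\frac{s_i(B)}{s_i(A)}\right)^K,
\qquad B\subseteq A.
\end{equation}

Let $y$ be uniform on $A$, and fix $x\in[n]$. We claim that $(y_x,S_x(y))$ satisfies
(S3). Put
\[
A_{i,b}=\set{y'\in A:h_i^{y'}(x)=b},\qquad a_i=s_i(A_{i,1})/s_i(A).
\]
By Lemma~\ref{lem:split}, $s_i(A_{i,0})/s_i(A)\le1-a_i$. The event
$B=\set{y_x=b,\ I\subseteq S_x(y)}$ is contained in $A_{i,b}$ for every $i\in I$. Hence,
in \eqref{eq:extremal}, the ratio indexed by $i\in I$ is at most $a_i$ if $b=1$, and at
most $1-a_i$ if $b=0$. The other ratios are at most $1$. This proves the claim.

Since (S1) also holds, (S2) must fail, and this is so at every $x$. Thus each bit $y_x$
takes one of its two values with probability less than $1/10$, and has entropy less than
$0.33$. By subadditivity of entropy, $\log|A|\le0.33n$. As $\log2-0.33>1/3$,
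inequality \eqref{eq:large} yields
\[
n\le3K\sum_{i=1}^kd_i\log\frac{en}{d_i}.
\]
If $D=0$, then $n=0$. Otherwise, $s=n/D$ satisfies $s\le3K(1+\log s+\eta)$.
Substituting $1+\log s\le s/(6K)+\log(6K)$, we obtain $s\le6K(\log(6K)+\eta)$, as required.
\end{proof}

Theorem~\ref{thm:order} follows from Lemma~\ref{lem:reduction} and the next lemma.

\begin{lemma}\label{lem:threshold}
A weighted order statistic has no $8$-spread certificate.
\end{lemma}

\begin{proof}
Suppose that $(Y,S)$ is an $8$-spread certificate for $G_{w,\theta}$. Order the
coordinates so that $w_1\ge\cdots\ge w_k$, and put $w_{k+1}=0$. We will find outcomes
$(1,S_1)$ and $(0,S_0)$ such that
\begin{equation}\label{eq:prefix}
|S_1\cap[j]|+|S_0\cap[j]|\le j,\qquad j\in[k].
\end{equation}
Multiplying \eqref{eq:prefix} by $w_j-w_{j+1}\ge0$ and summing over $j$ gives
$w(S_1)+w(S_0)\le1$. This is impossible, because $w(S_1)\ge\theta$ and $w(S_0)>1-\theta$.

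Let $L=\set{i:a_i\le1/2}$, and call $a_i$ the mass of $i\in L$. Scan $L$ in increasing
order and cut it into consecutive blocks, closing a block as soon as its mass reaches
$1/2$. Every block has mass less than $1$, and every block except possibly the last has
mass at least $1/2$. For $m\ge1$, let $L_m$ be the union of the first $2m$ blocks, or all
of $L$ if there are fewer. We define two bad events.

The first is that $Y=1$ and $|S\cap L_m|\ge m$ for some $m\ge1$. We have
$\sum_{i\in L_m}a_i^8\le2^{-7}\cdot2m$. By (S3) and a union bound over the $m$-element
subsets of $L_m$, this event has probability at most
\[
\sum_{m\ge1}\frac{(m/64)^m}{m!}\le\sum_{m\ge1}(e/64)^m<0.045.
\]

The second is that $Y=0$ and $|L_m\setminus S|<m$ for some $m\ge1$ with $L_m\ne L$.
In that case $L_m$ consists of $2m$ blocks of mass at least $1/2$, and $S$ contains at least
$m+1$ of them. By (S3) and $1-a_i\le e^{-a_i}$, this event has probability at most
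\[
\sum_{m\ge1}\binom{2m}{m+1}e^{-4(m+1)}\le e^{-4}\sum_{m\ge1}(4e^{-4})^m<0.002.
\]

Suppose that $(1,S_1)$ and $(0,S_0)$ avoid these events. Fix $j$, let $P=L\cap[j]$, and let
$m=|S_1\cap P|$. If $m\ge1$, then $|S_1\cap L_m|<m$ shows that $P\not\subseteq L_m$. Both sets
are initial segments of $L$, so $L_m\subsetneq P$. In particular $L_m\ne L$, and hence
$|P\setminus S_0|\ge|L_m\setminus S_0|\ge m$. Therefore
\begin{equation}\label{eq:half}
|S_1\cap P|+|S_0\cap P|\le|P|,
\end{equation}
and this holds trivially when $m=0$.

Now repeat the construction on $[k]\setminus L$, with masses $1-a_i<1/2$ and with the two
values of $Y$ exchanged. This gives two more bad events, with the same probability bounds.
Outcomes avoiding them satisfy \eqref{eq:half} for $P=[j]\setminus L$.

For each $b\in\set{0,1}$, the bad events inside $\set{Y=b}$ have total probability less than
$0.047$. By (S2), there are outcomes $(1,S_1)$ and $(0,S_0)$ that avoid all four events. Adding
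the two instances of \eqref{eq:half} gives \eqref{eq:prefix}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

\begin{proof}
Fix $m\ge1$, and let $E$ be the set of the $m2^{m-1}$ edges of the cube $\set{0,1}^m$.
A vertex $v$ and a set $Y\subseteq E$ define a walk from $v$. At step $t=1,\ldots,m$, the walk
inspects the edge in direction $t$ at its current vertex. It crosses that edge if the edge
is in $Y$, and stays put otherwise. Let $c_{v,Y}$ be the set of crossed edges, and let
$\mathcal E_v=\set{c_{v,Y}:Y\subseteq E}$.

For fixed $Y$, each step permutes the vertices. Hence every edge is inspected by some walk,
and $\bigcup_vc_{v,Y}=Y$.

Each $\mathcal E_v$ has VC dimension at most $1$. Indeed, let $e\ne e'$ have directions
$t\le t'$. If the walk from $v$ crosses $e'$, then the first $t'-1$ coordinates of $e'$ determine
all of its earlier steps. They therefore determine whether it crosses $e$, so $\set{e,e'}$ is not
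shattered.

Let $\X$ consist of $d$ disjoint copies of $E$. Let $F_v$ consist of the functions that, on each
copy, equal $\gamma$ on some member of $\mathcal E_v$ and $-\gamma$ elsewhere. Then
$\fat_\gamma(F_v)\le d$, and the maximum of these $2^m$ classes $\gamma$-shatters $\X$.

Negating all functions exchanges $G_{(j)}$ with $G_{(k-j+1)}$, so we may assume that
$j\le(k+1)/2$. Choose $m\ge1$ with $2^m\le k-j+1<2^{m+1}$. Use the $2^m$ classes $F_v$, together
with $j-1$ classes containing only the constant $\gamma$. Let the remaining classes contain only
the constant $-\gamma$. The $j$th largest value is then the maximum over the classes $F_v$. Finally,
$2^m>k/4$ and $m\ge\max\set{1,\log_2k-2}\ge\frac13\log_2k$, so
$|\X|=dm2^{m-1}\ge\frac1{24}dk\log_2k$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:robust}}

\begin{proof}
Let $d=\fat_\gamma(F)<\infty$, and suppose that $F_U$ $\gamma$-shatters $x_1,\ldots,x_n$ with shifts
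$r_1,\ldots,r_n$. For each $y\in\set{0,1}^n$, fix $f^y\in F$ realizing $y$. On
$V=\set{(j,z):j\in[n],\ z\in U(x_j)}$, define
\[
h^y(j,z)=[f^y(z)-r_j]_\gamma,\qquad H=\set{h^y:y\in\set{0,1}^n}.
\]
A set shattered by $H$ cannot contain both $(j,z)$ and $(j',z)$ with $j\ne j'$: the patterns $(1,0)$
and $(0,1)$ would force $r_j<r_{j'}$ and $r_{j'}<r_j$. So a shattered set projects injectively onto a
set that is $\gamma$-shattered by $F$, and $\vc(H)\le d$.

If $y_j=0$, then $h^y(j,z)=0$ for all $z\in U(x_j)$. If $y_j=1$, then $h^y(j,z_j^y)=1$ for some
$z_j^y\in U(x_j)$. In particular, $d=0$ forces $n=0$. We may therefore assume that $d\ge1$ and $n\ge2t$,
where $t=50d$.

Let $\mathcal Y\subseteq\set{0,1}^n$ be the code given by Lemma~\ref{lem:code}. For $y\in\mathcal Y$, put
$W_y=\set{(j,z_j^y):y_j=1}$. For every other $y'\in\mathcal Y$, the concept $h^{y'}$ equals $0$ on at least
$n/8\ge|W_y|/8$ points of $W_y$. By Lemma~\ref{lem:net}, there is a set $T_y\subseteq W_y$ with $|T_y|\le t$
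on which none of these concepts $h^{y'}$ is identically $1$. Since $h^y$ is identically $1$ on $T_y$, the
map $y\mapsto T_y$ is injective on $\mathcal Y$. As $|V|\le nk$, it follows that
\[
\tfrac12e^{n/64}\le|\mathcal Y|\le(enk/t)^t.
\]
Thus $n/t\le64\log(ekn/t)+1$, which implies $n\le Cd\Log k$.

For optimality, let $Z=[d]\times[m]\times\set{0,1}^m$. For each choice of
$y^1,\ldots,y^d\in\set{0,1}^m$, let $F$ contain the function whose value at $(s,j,y)$ is $\gamma$ if $y=y^s$
and $-\gamma$ otherwise. Two points with the same $s$ either always receive equal values or never both
receive $\gamma$, so $\fat_\gamma(F)\le d$. The sets $U(s,j)=\set{(s,j,y):y_j=1}$ have size $2^{m-1}$, and
$F_U$ $\gamma$-shatters all $dm$ points of $[d]\times[m]$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lattice}}

\begin{proof}
Let $p=c_0/\Log k$ be as in Lemma~\ref{lem:PP}, and set
\[
\eps=\frac1{3\sqrt{\Log k}},\qquad K=\frac{C_1\Log k}{\Log\Log k}.
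\]
Then $\eps^K\le\exp(-\frac12C_1\Log k)$ and
$(1-\eps)^K\le\exp\big(-C_1\sqrt{\Log k}/(3\Log\Log k)\big)$. For a sufficiently large universal constant
$C_1$, we therefore have, for all $k$,
\begin{equation}\label{eq:params}
k\eps^K<1/20,\qquad(1-\eps)^K\le p/10.
\end{equation}
Since $\log(6Kk)\le C\Log k$, by Lemma~\ref{lem:reduction} it suffices to show that $G$ has no $K$-spread
certificate. Suppose that $(Y,S)$ is one.

Let $E_1$ be the event that $Y=1$ and $a_i\ge\eps$ for all $i\in S$. Let $E_0$ be the event that $Y=0$ and
$a_i\le1-\eps$ for all $i\in S$. By (S2), (S3) and \eqref{eq:params}, each of these events has probability at
least $1/10-k\eps^K>1/20$.

Put $M=\set{i:\eps\le a_i\le1-\eps}$. For $b\in\set{0,1}$, let $\mathcal U_b$ be the family of subsets of $M$
that contain $S\cap M$ for some outcome in $E_b$. A certificate from $E_1$ meets every certificate from $E_0$, and
their intersection lies in $M$. So every member of $\mathcal U_1$ meets every member of $\mathcal U_0$. Both families
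are increasing and nonempty, and hence neither contains $\emptyset$. Moreover, no $R\subseteq M$ satisfies both
$R\in\mathcal U_1$ and $M\setminus R\in\mathcal U_0$. Thus, for some $b$, the family $\mathcal U_b$ contains at most half of
the subsets of $M$.

Lemma~\ref{lem:PP} gives a family $\mathcal I$ of nonempty subsets of $M$ with $\sum_{I\in\mathcal I}p^{|I|}\le1/2$,
such that on $E_b$ the set $S$ contains a member of $\mathcal I$. On $M$, both $a_i$ and $1-a_i$ are at most $1-\eps$.
By (S3) and \eqref{eq:params},
\[
\P(E_b)\le\sum_{I\in\mathcal I}(1-\eps)^{K|I|}\le\sum_{I\in\mathcal I}(p/10)^{|I|}\le\frac1{20},
\]
a contradiction.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:mean}}

\begin{proof}
Let $\sigma_1,\sigma_2,\ldots$ enumerate the functions $\N\to\set{-1,1}$ that equal $1$ at finitely many points. Let $F_1$
consist of the functions $4\gamma s+2\gamma\sigma_s$, and let $F_2$ consist of the constants $-4\gamma s$, for
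$s=1,2,\ldots$. Each class is totally ordered pointwise, so neither shatters two points. Their mean contains every function
$\gamma\sigma_s$, and so it $\gamma$-shatters every finite set.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:barrier}}

The construction combines two earlier ideas. The first is to label a symmetric form over a finite field by its contractions,
as in the counterexample to entropy duality of \citet{OpenAI26}. The second is domination in random tournaments
\citep{Erdos63}, which is what keeps the dimension equal to one.

\begin{proof}
(a) Choose a prime $q$ with $4^r\le q\le2\cdot4^r$. For $i\in\F_q$, let $t_i=(1,i,\ldots,i^{r-1})\in\F_q^r$. For nonzero
$a\in\F_q^r$, the set $N(a)=\set{j\in\F_q:a\cdot t_j=0}$ has at most $r-1$ elements. Given a tournament on $\F_q$, call $(i,a)$
{\em good} if $a\ne0$ and $i\to j$ for all $j\in N(a)\setminus\set i$.

We claim that there is a tournament in which, for every nonzero symmetric matrix $\Delta\in\F_q^{r\times r}$, some pair
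$(i,\Delta t_i)$ is good. Fix $\Delta$. At most $r-1$ indices $i$ have $\Delta t_i=0$. On the remaining indices, join distinct
$i$ and $j$ when $j\in N(\Delta t_i)$. This relation is symmetric, and all degrees are at most $r-1$, so there is an independent set
$J$ with $|J|\ge(q-r)/r$. In a uniformly random tournament, the events that $(i,\Delta t_i)$ is good, for $i\in J$, depend on
disjoint sets of edges. Each has probability at least $2^{-r}$, so they all fail with probability at most $\exp(-(2^r-1)/r)$. There are
at most $2^{r^2(2r+1)}$ matrices, and for large $r$ a union bound proves the claim.

Fix such a tournament, and let $Z$ be the set of triples $(i,a,b)\in\F_q\times\F_q^r\times\F_q^r$ for which $(i,a-b)$ is good. Then
$|Z|\le q^{2r+1}\le2^{(2r+1)^2}$. For each symmetric matrix $X$, define
\[
f_X(i,a,b)=\begin{cases}1,&Xt_i=a,\\-1,&Xt_i=b,\\0,&\text{otherwise,}\end{cases}
\]
and let $F$ be the class of these functions. If $X\ne X'$, the claim applied to $X-X'$ gives a point $(i,Xt_i,X't_i)\in Z$ at which
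$f_X=1$ and $f_{X'}=-1$. Hence distinct matrices give functions at distance $2$, and $|F|=q^{r(r+1)/2}\ge2^{r^3}$.

Suppose that two points $(i,a,b)$ and $(j,a',b')$ are $1$-shattered. The shifts must be $0$, so all four sign patterns occur. In
particular, there are $X$ and $X'$ with
\[
Xt_i=a,\qquad X't_i=b,\qquad Xt_j=X't_j=a'.
\]
If $i=j$, this gives $a=b$, which is excluded. If $i\ne j$, the symmetry of $X$ and $X'$ gives $a\cdot t_j=a'\cdot t_i=b\cdot t_j$. So
$j\in N(a-b)$, and hence $i\to j$. Exchanging the two points gives $j\to i$, a contradiction. Thus $\fat_1(F)\le1$.

(b) Put $n=r^3$, and index $2^n$ distinct members of $F$ as $f^y$, for $y\in\set{0,1}^n$. Let $\bar Z=Z\times\set{-1,1}$ and
$Z'=\bar Z\cup\set{z_+,z_-}$. Define $g^y(z,s)=sf^y(z)$ and $g^y(z_\pm)=\pm1$. The class $F'$ of these functions still has
$\fat_1(F')\le1$. For $u\in\R^{\bar Z}$ and $v\in\R^n$, set
\[
G_j(u)=\max_{y:\,y_j=1}\ \min_{\zeta\in\bar Z:\,g^y(\zeta)=1}u_\zeta,
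\qquad
G(u,v)=\max_{j\in[n]}\min\set{v_j,G_j(u)}.
\]
For any $y\ne y'$, there is a $\zeta\in\bar Z$ with $g^y(\zeta)=1$ and $g^{y'}(\zeta)=-1$. Hence $G_j(g^y|_{\bar Z})=2y_j-1$.

Let $\X=[n]$. At the point $j\in\X$, let the input $u_\zeta$ read the point $\zeta$, let $v_j$ read $z_+$, and let the other coordinates
of $v$ read $z_-$. The aggregate of $g^y$ then equals $2y_j-1$ at $j$, so $\X$ is $1$-shattered. The rule $G$ has $k=2|Z|+n$ inputs, and
$\log k=O(r^2)$. Therefore $n\ge c\log^{3/2}k$.
\end{proof}

\section{Discussion}

Theorems~\ref{thm:order} and \ref{thm:lower} determine the worst-case fat-shattering dimension of every order statistic up to a universal
constant. Proposition~\ref{prop:mean} shows that a restriction beyond commuting with shifts is necessary. In particular, Theorem~1 of the
arXiv version of \citet{AK24} does not hold for the mean, or for a median defined by averaging the two middle values. Its proof uses the fact
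that applying $G$ to disambiguations of the components gives a disambiguation of the aggregate. This is true for lattice polynomials, but not
for the mean. The following part of their question is left unresolved.

\paragraph{Open problem.}
Is $\fat_\gamma(G(F_1,\ldots,F_k))\le CD\Log k$ for every lattice polynomial $G$? We do not know the answer even for a maximum of minima when both
arities are large.

\medskip
Two obstacles are visible. First, a positive answer would follow from a sup-norm packing bound of the form $(eN/d)^{O(d)}$ for discretized classes of
dimension $d$ on $N$ points, but Theorem~\ref{thm:barrier}(a) rules out such a bound. By part (b), a proof must also use the freedom to choose the $k$
functions independently.

Second, Lemma~\ref{lem:reduction} alone cannot improve Theorem~\ref{thm:lattice}. Consider the maximum of $k/2$ minima of disjoint pairs, and let $Y$ be
a fair bit. If $Y=1$, let $S$ be a random pair. If $Y=0$, let $S$ contain an independent random element of each pair. With $a_i=1/(2K)$, this is a
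$K$-spread certificate whenever $(2K)^{2K}\le k$. Yet two applications of Theorem~\ref{thm:order} give the optimal bound for this rule.

\appendix

\section{Auxiliary results}

\subsection{Shattered sets and nets for partial classes}

The first lemma is Pajor's splitting argument, which \citet{AHHM21} used for partial classes.

\begin{lemma}\label{lem:split}
Let $H$ be a partial class on a finite set $V$, let $x\in V$, and put $H_b=\set{h\in H:h(x)=b}$. Then $\sh(H_0)+\sh(H_1)\le\sh(H)$.
\end{lemma}

\begin{proof}
Let $\mathcal T_b$ be the family of sets shattered by $H_b$. None of these sets contains $x$. The class $H$ shatters every member of
$\mathcal T_0\cup\mathcal T_1$, and it also shatters $T\cup\set x$ for every $T\in\mathcal T_0\cap\mathcal T_1$. These are
$|\mathcal T_0|+|\mathcal T_1|$ distinct sets.
\end{proof}

Up to the constant, the next lemma is a special case of the $\eps$-net theorem for partial classes \citep{BCT25}, which extends that of \citet{HW87}.
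We include a proof.

\begin{lemma}\label{lem:net}
Let $H$ be a partial class on $V$ with $\vc(H)\le d$, where $d\ge1$, and let $\emptyset\ne W\subseteq V$. Suppose that each $h\in H$ equals $0$ on at least
$|W|/8$ points of $W$. Then there is a set $T\subseteq W$ with $|T|\le50d$ on which no $h\in H$ is identically $1$.
\end{lemma}

\begin{proof}
Suppose not. Let $t=50d$, and draw $z_1,\ldots,z_t$ independently and uniformly from $W$. For each $I\subseteq[t]$, choose $h_I\in H$ that equals $1$ at $z_i$
for all $i\in I$, with the choice depending only on $(z_i)_{i\in I}$. Call $I$ realized if $h_I(z_i)=0$ for all $i\notin I$. This has probability at least
$8^{-(t-|I|)}$, so the expected number of realized sets is at least $(9/8)^t>300^d$.

On the other hand, the realized sets form a family of VC dimension at most $d$ on $[t]$. By the Sauer--Shelah lemma, there are at most $(50e)^d<140^d$ of them.
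This is a contradiction.
\end{proof}

\subsection{A one-sided code}

\begin{lemma}\label{lem:code}
For $n\ge64$, there is a set $\mathcal Y\subseteq\set{0,1}^n$ of size $\lfloor e^{n/64}\rfloor\ge2$ such that, for all distinct $y,y'\in\mathcal Y$, at least $n/8$
indices $j$ satisfy $y_j=1$ and $y'_j=0$.
\end{lemma}

\begin{proof}
Draw $\lfloor e^{n/64}\rfloor$ vectors independently and uniformly. For each ordered pair, the number of such indices is binomial with parameters $n$ and $1/4$.
By Hoeffding's inequality, it is less than $n/8$ with probability at most $e^{-n/32}$. There are fewer than $e^{n/32}$ ordered pairs.
\end{proof}

\subsection{Expectation thresholds}

We use the theorem of \citet[Theorem~1.1]{PP24}, specialized to increasing families whose threshold is at least $1/2$.

\begin{lemma}[\citealp{PP24}]\label{lem:PP}
There is a universal constant $c_0\in(0,1)$ with the following property. Let $|M|\le k$, and let $\mathcal U$ be a nonempty increasing family of subsets of $M$ that
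contains at most half of all subsets of $M$. Put $p=c_0/\Log k$. Then there is a family $\mathcal I$ of nonempty subsets of $M$ such that every member of $\mathcal U$
contains a member of $\mathcal I$, and $\sum_{I\in\mathcal I}p^{|I|}\le1/2$.
\end{lemma}

\end{document}
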